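\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\FV}{\mathfrak{V}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{reminder}{Reminder}
\newtheorem*{assumption}{Assumption}

\begin{document}
\title[Discrete reduction of graph Dirichlet forms]
{A short proof of the discrete reduction\\ of graph Dirichlet forms}
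\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Preface}

A function on a metric graph which solves $u''=\alpha u$, $\alpha>0$, on
every edge is determined by its values at the vertices. This turns questions
about metric graphs into questions about discrete ones, as is well known for
equal edge lengths \cite{Ca,Pa}. In his thesis \cite{Ha}, Haeseler carried
out the reduction for graphs with arbitrarily short edges, and for Dirichlet
forms which combine diffusion along the edges with jumps and killing at the
vertices. His main result identifies the edgewise harmonic part of the form
with a discrete form, the Kirchhoff Dirichlet form
\cite[Theorems 3.28, 3.29]{Ha}, and relates the two resolvents by a Krein
formula. The formula is proved on $L^2$ \cite[Theorem 3.47]{Ha}, and on
$L^p$, $p<\infty$, provided every ray has infinite measure
\cite[Theorem 3.48]{Ha}. In the Hilbert space setting, results of this kind
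are also obtained from boundary pairs \cite{Po} and boundary triplets
\cite{EKMN,KN}.

We prove all four statements from one integration by parts on one edge. Two
observations make this possible.
\begin{itemize}
\item[(A)] On each edge the energy splits into non-negative terms. Hence the
splitting can be summed over the graph before anything is known to be
finite. Closedness of the form and the trace theorem on the vertices are
then consequences instead of prerequisites.
\item[(B)] The vertex measure of the Kirchhoff Dirichlet form is exactly the
normalization which makes the boundary operator in the Krein formula an
average, up to the factor $\alpha$. Hence Jensen's inequality is the only
estimate needed, and the formula passes to every $L^p$ by monotone
convergence.
\end{itemize}
The proof uses no Sobolev embedding, interpolation, maximum principle or
extension theory, and no operator domain is determined. It also needs fewer
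hypotheses. The condition on the rays and the upper bound on the edge lengths
are dropped, the form need not be regular, and $p=\infty$ is allowed.

Section 1 fixes the setting and states the textbook facts we rely on.
Section 2 contains the main result, Theorem \ref{main}, with its complete
proof. In Section 3 we read off the applications to regularity, stochastic
completeness, the Sobolev inequality and recurrence. The notes closing
Sections 2 and 3 compare the arguments with earlier ones. We take definitions
from \cite{Ha}, but none of its results.

\section{Foundations}

In this section we introduce the objects which appear in the theorem. All
functions are real valued.

Let $(\FV,E)$ be a countable, locally finite, simple graph without isolated
vertices. It need not be connected. Given $l,\omega:E\to(0,\infty)$, the
metric graph $\FX$ is obtained by gluing the intervals $[0,l(e)]$ at the
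vertices. It carries the measure, also called $\omega$, which is
$\omega(e)\,dt$ on the edge $e$. We write $u_e$ for the restriction of $u$ to
$e$. The notations $e=(x,y)$ and $e\sim x$ indicate that $e$ is parametrized
starting from $x$. Sums over $E$ count each edge once. By $W^{1,2}_\loc$ we
denote the space of continuous $u:\FX\to\IR$ with $u_e\in W^{1,2}(0,l(e))$
for all $e$.

Let $j:\FV\times\FV\to[0,\infty)$ be symmetric with $\sum_y j(x,y)<\infty$
for all $x$, and let $k:\FV\to[0,\infty)$. For $U:\FV\to\IR$ put
\begin{align*}
\CQ(U)&=\frac12\sum_{x,y\in\FV}j(x,y)(U(x)-U(y))^2+\sum_{x\in\FV}k(x)U(x)^2,\\
\triangle U(x)&=\sum_{y\in\FV}j(x,y)(U(x)-U(y))+k(x)U(x).
\end{align*}
If $\CQ(U)<\infty$, the last sum converges absolutely by the Cauchy--Schwarz
inequality.

\begin{definition}
For $\alpha\geq0$ and $u\in W^{1,2}_\loc$ we set, with values in
$[0,\infty]$,
\[
\CE_\alpha(u)=\int_\FX\bigl(|u'|^2+\alpha u^2\bigr)\,d\omega,\qquad
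\CS_\alpha(u)=\CE_\alpha(u)+\CQ(u|_\FV).
\]
The \emph{graph Dirichlet form} is $\CS=\CS_0$ on $L^2(\FX,\omega)$ with
domain $\CD(\CS)=\{u\mid\CS_1(u)<\infty\}$. We write $\CD_o(\CS)$ for the
$\CS_1$-closure of the compactly supported elements of $\CD(\CS)$.
\end{definition}

\begin{remark}
In \cite{Ha} the measure and the energy may have different edge weights
$a(e)$ and $b(e)$. Stretching $e$ by the factor $\sqrt{a(e)/b(e)}$ turns both
into $\omega(e)=\sqrt{a(e)b(e)}$, so nothing is lost. This is the intrinsic
representation, in which the theorems in question are stated.
\end{remark}

For $\alpha\geq0$ let $h_e$ be the solution of
\[
h_e''=\alpha h_e,\qquad h_e(0)=1,\qquad h_e(l(e))=0.
\]
Thus $h_e(t)=\sinh(\sqrt\alpha(l(e)-t))/\sinh(\sqrt\alpha\,l(e))$ for
$\alpha>0$, and $h_e(t)=1-t/l(e)$ for $\alpha=0$. Put
\[
c_\alpha(e)=-\omega(e)h_e'(l(e)),\quad
m_\alpha(e)=\omega(e)\bigl(h_e'(l(e))-h_e'(0)\bigr),\quad
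M_\alpha(x)=\sum_{e\sim x}m_\alpha(e).
\]
Then $h_e\geq0$ and $c_\alpha>0$. Moreover $m_\alpha>0$ for $\alpha>0$, while
$m_0=0$.

\begin{definition}
The \emph{Kirchhoff Dirichlet form} and the \emph{Kirchhoff Laplacian} are
\begin{align*}
\CQ_\alpha(U)&=\sum_{e=(x,y)\in E}c_\alpha(e)(U(x)-U(y))^2,\\
\triangle_\alpha U(x)&=\sum_{e=(x,y)\sim x}c_\alpha(e)(U(x)-U(y)).
\end{align*}
We abbreviate
\[
q_\alpha(U)=\CQ_\alpha(U)+\CQ(U)+\sum_{x\in\FV}M_\alpha(x)U(x)^2,\qquad
\CD(q_\alpha)=\{U\mid q_\alpha(U)<\infty\}.
\]
\end{definition}

For $\alpha>0$, $q_\alpha$ is the squared form norm of $\CQ_\alpha+\CQ$ on
$\ell^2(\FV,M_\alpha)$, and $\CD(q_\alpha)$ is the domain of this form. It is
complete by Fatou's lemma. It contains the finitely supported functions,
whose closure we denote by $\CD_o(q_\alpha)$.

\begin{definition}
The \emph{harmonic extension} of $U:\FV\to\IR$ is given on $e=(x,y)$ by
\[
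(H_\alpha U)_e(t)=U(x)h_e(t)+U(y)h_e(l(e)-t).
\]
The \emph{part Green operator} assigns to $f\in L^1_\loc(\FX)$ the unique
function $w=G_\alpha f$ which solves $-w''+\alpha w=f$ on every edge and
vanishes on $\FV$. Finally,
$\partial_nw(x)=\sum_{e\sim x}\omega(e)w_e'(0)$.
\end{definition}

By variation of constants, $f_e\mapsto(G_\alpha f)_e$ is continuous from
$L^1(0,l(e))$ to $C^1[0,l(e)]$. We put $h_x=H_\alpha\delta_x\geq0$, where
$\delta_x$ is the indicator function of $\{x\}$. On each edge $H_\alpha1$ is
convex and equals $1$ at both ends, so
\begin{equation}\label{sub}
\sum_{x\in\FV}h_x=H_\alpha1\leq1.
\end{equation}
From the general theory we need only the following.

\begin{reminder}
Let $t$ be a densely defined, closed, non-negative symmetric form on the
$L^2$ space of a $\sigma$-finite measure, with generator $L$. For $\alpha>0$
and $f\in L^2$, the function $(L+\alpha)^{-1}f$ is the unique $u\in\CD(t)$
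such that
\begin{equation}\label{res}
t(u,\phi)+\alpha(u,\phi)=(f,\phi)\qquad\text{for all }\phi\in\CD(t).
\end{equation}
One calls $t$ a Dirichlet form if $u\mapsto0\vee u\wedge1$ preserves $\CD(t)$
and does not increase $t$. This property passes from a closable form to its
closure \cite[Theorem 3.1.1]{FOT}. For a Dirichlet form,
$\alpha(L+\alpha)^{-1}$ extends from $L^2\cap L^p$ to a positivity preserving
contraction on $L^p$, by continuity if $p<\infty$ and by duality with $L^1$
if $p=\infty$ \cite[Theorem 1.4.1]{Da}. The extension of $(L+\alpha)^{-1}$ is
the resolvent of the $L^p$ generator, and we keep the same symbol for it. As
it is positive and continuous (weak-$*$ continuous if $p=\infty$),
\begin{equation}\label{mon}
0\leq f_n\uparrow f\in L^p\quad\Longrightarrow\quad
(L+\alpha)^{-1}f_n\uparrow(L+\alpha)^{-1}f\quad\text{a.e.}
\end{equation}
\end{reminder}

\section{The Kirchhoff Dirichlet form and the resolvent formula}

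In this section we prove the main theorem. We begin with the integration by
parts announced in the preface. It will be applied to three kinds of
functions $v$: those vanishing on $\FV$, harmonic extensions, and the
constant $1$.

\begin{lemma}\label{edge}
Let $\alpha\geq0$, $e=(x,y)$, $U:\FV\to\IR$ and $v\in W^{1,2}_\loc$. Then
\begin{multline*}
\int_e\bigl((H_\alpha U)'v'+\alpha(H_\alpha U)v\bigr)\,d\omega\\
=c_\alpha(e)\bigl(U(x)-U(y)\bigr)\bigl(v(x)-v(y)\bigr)
+m_\alpha(e)\bigl(U(x)v(x)+U(y)v(y)\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
By linearity and symmetry we may take $U=\delta_x$. Then the integrand is
$(h_e'v_e)'$, and the integral equals
\[
\omega(e)\bigl(h_e'(l(e))v(y)-h_e'(0)v(x)\bigr)
=c_\alpha(e)(v(x)-v(y))+m_\alpha(e)v(x).\qedhere
\]
\end{proof}

Every $u\in W^{1,2}_\loc$ can be written in exactly one way as
\[
u=w+H_\alpha U\qquad\text{with }w|_\FV=0,
\]
namely with $U=u|_\FV$. The space
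$\CW_\alpha=\{w\in W^{1,2}_\loc\mid w|_\FV=0,\ \CE_\alpha(w)<\infty\}$,
equipped with $\CE_\alpha$, is the Hilbert sum of the spaces
$W^{1,2}_o(0,l(e))$, $e\in E$. The next statement is observation (A).

\begin{prop}\label{split}
Let $\alpha\geq0$ and let $u=w+H_\alpha U$ be as above. Then, in
$[0,\infty]$,
\begin{equation}\label{pyth}
\CE_\alpha(u)=\CE_\alpha(w)+\CQ_\alpha(U)+\sum_{x\in\FV}M_\alpha(x)U(x)^2.
\end{equation}
Hence $(w,U)\mapsto w+H_\alpha U$ is a linear isometry of the orthogonal sum
$(\CW_\alpha,\CE_\alpha)\oplus(\CD(q_\alpha),q_\alpha)$ onto
$(\{u\mid\CS_\alpha(u)<\infty\},\CS_\alpha)$. Moreover, $u$ has compact
support if and only if $w$ has compact support and $U$ has finite support.
\end{prop}

\begin{proof}
Expand the energy of $w+H_\alpha U$ on an edge $e=(x,y)$. The mixed term
vanishes by Lemma \ref{edge} with $v=w$. By the same lemma with
$v=H_\alpha U$, the term belonging to $H_\alpha U$ is
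\[
c_\alpha(e)(U(x)-U(y))^2+m_\alpha(e)(U(x)^2+U(y)^2).
\]
All terms are non-negative, so we may sum over $E$ and obtain \eqref{pyth}.
Adding $\CQ(U)$ gives $\CS_\alpha(u)=\CE_\alpha(w)+q_\alpha(U)$, which is the
second claim. The last claim holds because compact sets contain finitely many
vertices and each $h_x$ has compact support.
\end{proof}

Now let $\alpha>0$. Both summands are complete, so $\CS$ is closed. The map
$u\mapsto0\vee u\wedge1$ enlarges neither $|u|$, $|u'|$, $|u(x)-u(y)|$ nor
the support. Thus $\CS$ is a Dirichlet form on each of $\CD(\CS)$ and
$\CD_o(\CS)$, and $\CQ_\alpha+\CQ$ is one on each of $\CD(q_\alpha)$ and
$\CD_o(q_\alpha)$. We denote by $\CH^\FV_\alpha$ the space of all
$u\in\CD(\CS)$ with $u''=\alpha u$ on every edge. We denote by $\CH_\alpha$
the space of $\alpha$-harmonic functions in $\CD(\CS)$, that is, the
$\CS_\alpha$-orthogonal complement of $\CD_o(\CS)$.

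\begin{theorem}\label{main}
Let $\CS$ be a graph Dirichlet form on $\FX$ and let $\alpha>0$.
\begin{itemize}
\item[(a)] We have the $\CS_\alpha$-orthogonal decomposition
$\CD(\CS)=\CW_\alpha\oplus\CH_\alpha^\FV$.
\item[(b)] Restriction to $\FV$ is an isometric isomorphism from
$(\CH_\alpha^\FV,\CS_\alpha)$ onto $(\CD(q_\alpha),q_\alpha)$ with inverse
$H_\alpha$. For $u\in\CH_\alpha^\FV$,
\[
\CE_\alpha(u)=\CQ_\alpha(u|_\FV)+\|u|_\FV\|^2_{\ell^2(\FV,M_\alpha)}.
\]
\item[(c)] We have $\CD_o(\CS)=\CW_\alpha\oplus H_\alpha\CD_o(q_\alpha)$.
Restriction to $\FV$ maps $\CH_\alpha$ bijectively onto the space of all
$U\in\CD(q_\alpha)$ with $\triangle_\alpha U+\triangle U+M_\alpha U=0$.
\item[(d)] Let $\Delta$ be the generator of $\CS$ and let $L_\alpha$ be the
generator of $\CQ_\alpha+\CQ$ on $\ell^2(\FV,M_\alpha)$, where the form
domains are either $\CD(\CS)$ and $\CD(q_\alpha)$, or $\CD_o(\CS)$ and
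$\CD_o(q_\alpha)$. Let $1\leq p\leq\infty$. Then
$M_\alpha^{-1}\partial_nG_\alpha$ is bounded from $L^p(\FX,\omega)$ to
$\ell^p(\FV,M_\alpha)$, and for all $f\in L^p(\FX,\omega)$
\begin{equation}\label{krein}
(\Delta+\alpha)^{-1}f
=G_\alpha f+H_\alpha(L_\alpha+1)^{-1}M_\alpha^{-1}\partial_nG_\alpha f.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(a), (b). A function $u=w+H_\alpha U$ satisfies $u''=\alpha u$ on every edge
if and only if $w$ does, that is, if and only if $w=0$. So both statements
are contained in Proposition \ref{split}.

(c). The compactly supported elements are dense in the Hilbert sum
$\CW_\alpha$. Taking closures in the last claim of Proposition \ref{split}
gives the formula for $\CD_o(\CS)$. Taking orthogonal complements gives
$\CH_\alpha=H_\alpha(\CD_o(q_\alpha)^\perp)$. It remains to note that
$q_\alpha(U,\delta_x)=(\triangle_\alpha U+\triangle U+M_\alpha U)(x)$.

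(d). Write $T=M_\alpha^{-1}\partial_nG_\alpha$. Let $f\in L^1_\loc(\FX)$,
$g=G_\alpha f$ and $e\sim x$. Lemma \ref{edge} with $U=\delta_x$, applied to
$v=g$ and to $v=1$, gives
\begin{gather*}
\int_efh_x\,d\omega=\int_e(-g''+\alpha g)h_x\,d\omega
=\omega(e)g_e'(0)+\int_e(g'h_x'+\alpha gh_x)\,d\omega=\omega(e)g_e'(0),\\
\alpha\int_eh_x\,d\omega=m_\alpha(e).
\end{gather*}
Summing both equations over $e\sim x$ we arrive at observation (B):
\begin{equation}\label{mean}
M_\alpha(x)=\alpha\int_\FX h_x\,d\omega,\qquad
\alpha Tf(x)=\frac{\int_\FX fh_x\,d\omega}{\int_\FX h_x\,d\omega}.
\end{equation}
Hence $\|\alpha Tf\|_\infty\leq\|f\|_\infty$. For $p<\infty$, Jensen's
inequality and \eqref{sub} yield
\[
\sum_{x\in\FV}|\alpha Tf(x)|^pM_\alpha(x)
\leq\alpha\sum_{x\in\FV}\int_\FX|f|^ph_x\,d\omega\leq\alpha\|f\|_p^p.
\]
So $T$ is bounded.

Next let $f\in L^2$. For $\Phi\in\ell^2(\FV,M_\alpha)$ we have
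$H_\alpha\Phi=\sum_x\Phi(x)h_x$, so \eqref{mean} gives
$\int fH_\alpha\Phi\,d\omega=(Tf,\Phi)_{\ell^2}$. Here Fubini's theorem
applies since $T|f|\in\ell^2(\FV,M_\alpha)$. By (a)--(c), the chosen domain
of $\CS$ consists of the functions $\psi+H_\alpha\Phi$ with
$\psi\in\CW_\alpha$ and $\Phi$ in the corresponding discrete domain. Write
$(\Delta+\alpha)^{-1}f=w+H_\alpha U$ in this way. Then \eqref{res} reads
\[
\CE_\alpha(w,\psi)+q_\alpha(U,\Phi)=(f,\psi)_{L^2}+(Tf,\Phi)_{\ell^2}
\qquad\text{for all such }\psi,\Phi.
\]
Taking $\Phi=0$ and test functions $\psi$ inside an edge gives
$w=G_\alpha f$. Taking $\psi=0$ gives $U=(L_\alpha+1)^{-1}Tf$. This is
\eqref{krein} for $p=2$.

Finally let $f\in L^p$. By linearity we may assume $f\geq0$. Choose bounded,
compactly supported $f_n$ with $0\leq f_n\uparrow f$. They lie in $L^2$ and
so satisfy \eqref{krein}. By \eqref{mean} we have
$0\leq Tf_n\uparrow Tf\in\ell^p(\FV,M_\alpha)$, so \eqref{mon} applies to
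both resolvents. On each edge $G_\alpha f_n\to G_\alpha f$ uniformly, and
$H_\alpha$ involves only two vertex values. Letting $n\to\infty$ proves
\eqref{krein}.
\end{proof}

\subsection*{Notes and remarks}
Part (a) is Theorem 3.28 of \cite{Ha}, parts (b) and (c) contain Theorem
3.29, and part (d) contains Theorems 3.47 and 3.48. There
$(L_\alpha+1)^{-1}$ is written $(\triangle+\triangle_\alpha+1)^{-1}$.

Several ingredients are classical. Lemma \ref{edge} is Green's first formula.
Testing the resolvent equation against the two summands is the usual route to
a Krein formula on $L^2$; it is taken in \cite{Ha}, and \cite{Po} treats the
formula for abstract forms. That $T$ is adjoint to $H_\alpha$ is
\cite[Theorem 3.13]{Ha}. The first equation in \eqref{mean} says that
$M_\alpha$ is the measure $\alpha\omega$ swept onto $\FV$, and measures of
this type are familiar from traces of Markov processes \cite{CFY}. For
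equilateral graphs and $p<\infty$, a Krein formula is carried over from $L^2$
to $L^p$ in \cite[Corollary 7.4]{BGM}. What we add is that (A) and (B) make
the supporting theory unnecessary, for arbitrary lengths and weights.

In \cite{Ha}, the $L^2$ statements rest on a local Sobolev embedding (for
closedness), the evaluation of hyperbolic integrals (for the isometry),
differentiation of the Green kernel, separate bounds for $H_\alpha$ and
$\partial_nG_\alpha$ with respect to the measure of the vertex stars, and a
comparison of that measure with $M_\alpha$. To apply \cite{Po} one must first
know that the form is closed, that the trace map is bounded and that
$H_\alpha$ is bounded on $\ell^2$, and one must then identify the
Dirichlet-to-Neumann form and its domain. The approach of \cite{EKMN,KN}
regularizes an infinite direct sum of boundary triplets and requires
$\sup l<\infty$. These two theories also give spectral information which is
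not our subject here.

The difference is largest on $L^p$. The proof in \cite{Ha} solves the
equation anew in $L^p$ and identifies the solution by uniqueness. For this it
develops the weak Laplacian (Theorems 3.6, 3.18), an $L^p$ Liouville theorem
(Theorem 3.22) and a description of the $L^p$ generators (Proposition 3.43,
Theorems 3.44, 3.45), and it quotes the corresponding discrete result of
Keller and Lenz \cite{KL}. The last paragraph of our proof replaces all of
this. The condition on the rays serves only to secure uniqueness, which does
fail in general: on $[0,1)$ with $\omega=1$, $\CQ=0$ and vertices
accumulating at $1$, the function $\cosh(\sqrt\alpha\,t)$ is
$\alpha$-harmonic and lies in every $L^p$.

\section{Global properties}

In this section we derive the applications given in \cite{Ha}. Some of them
refer to the form $\CQ_0+\CQ$ on $\ell^2(\FV,M)$, where
$M(x)=\sum_{e\sim x}\omega(e)l(e)$. We denote its squared form norm by
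\[
q_*(U)=\CQ_0(U)+\CQ(U)+\sum_{x\in\FV}M(x)U(x)^2.
\]
To compare $q_*$ with $q_\alpha$ we now adopt the standing hypothesis of
\cite{Ha}.

\begin{assumption}
We have $l(e)\leq1$ for all $e\in E$.
\end{assumption}

Let $\alpha>0$ and $s=\sqrt\alpha\,l(e)$. Then $c_0(e)=\omega(e)/l(e)$ and
\[
c_\alpha(e)=c_0(e)\frac{s}{\sinh s},\qquad
m_\alpha(e)=\alpha\,\omega(e)l(e)\frac{\tanh(s/2)}{s}.
\]
Since $s\leq\sqrt\alpha$ and $s/\sinh s=1+O(s^2)$, there is $C=C(\alpha)$
with
\begin{equation}\label{comp}
C^{-1}c_0\leq c_\alpha\leq c_0,\qquad C^{-1}M\leq M_\alpha\leq CM,\qquad
c_0-c_\alpha\leq C\omega l.
\end{equation}
In particular $q_*$ and $q_\alpha$ are equivalent. Our first application
concerns regularity.

\begin{coro}\label{reg}
The form $\CS$ is regular if and only if $\CQ_0+\CQ$ is regular on
$\ell^2(\FV,M)$.
\end{coro}

\begin{proof}
Piecewise linear functions of compact support belong to $\CD(\CS)$ and are
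uniformly dense in $C_c(\FX)$. So the two assertions mean
$\CD(\CS)=\CD_o(\CS)$ and $\CD(q_1)=\CD_o(q_1)$. These are equivalent by
Theorem \ref{main}(a)--(c).
\end{proof}

A Dirichlet form with generator $L$ is \emph{stochastically complete} if
$e^{-tL}1=1$ for all $t>0$. By the Laplace transform this means
$\alpha(L+\alpha)^{-1}1=1$ for one, equivalently all, $\alpha>0$. As
\eqref{krein} holds on $L^\infty$, we can insert $f=1$.

\begin{coro}\label{sc}
Let $\alpha>0$. If one of the following forms is stochastically complete,
then all three are:
\begin{itemize}
\item[(i)] $\CS$ on $L^2(\FX,\omega)$,
\item[(ii)] $\CQ_\alpha+\CQ$ on $\ell^2(\FV,M_\alpha)$,
\item[(iii)] $\CQ_0+\CQ$ on $\ell^2(\FV,M)$.
\end{itemize}
The same holds if each form is restricted to the closure of the compactly
supported functions in its domain.
\end{coro}

\begin{proof}
The definitions give $\alpha G_\alpha1=1-H_\alpha1$, and \eqref{mean} gives
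$\alpha T1=1$. So \eqref{krein} becomes
\[
1-\alpha(\Delta+\alpha)^{-1}1=H_\alpha\bigl(1-(L_\alpha+1)^{-1}1\bigr).
\]
Since $H_\alpha$ is injective, this settles (i) and (ii), even without the
assumption on the lengths.

Let $(q,c,\mu)$ and $(\tilde q,\tilde c,\tilde\mu)$ stand for
$(q_\alpha,c_\alpha,M_\alpha)$ and $(q_*,c_0,M)$, in either order. Let $r$
and $\tilde r$ be the corresponding resolvents $(L+1)^{-1}$. The two forms
have the same domain, and
$\tilde q(U,\Phi)=q(U,\Phi)+(BU,\Phi)_{\ell^2(\FV,\tilde\mu)}$, where
\[
\tilde\mu(x)BU(x)=\sum_{e=(x,y)\sim x}(\tilde c-c)(e)(U(x)-U(y))
+(\tilde\mu-\mu)(x)U(x).
\]
The matrix of $B$ is $\tilde\mu$-symmetric and, by \eqref{comp}, has bounded
absolute row sums. So $B$ is bounded on $\ell^\infty$ and, by the Schur test,
on $\ell^2$. For finitely supported $F$, \eqref{res} therefore gives
\[
rF=\tilde r\bigl((\mu/\tilde\mu)F+BrF\bigr).
\]
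Suppose $r1=1$, and let $F$ run through indicator functions increasing to
$1$. The left hand side tends to $1$. The argument of $\tilde r$ stays
bounded and tends pointwise to $\mu/\tilde\mu+B1=1$. By \eqref{mon},
$\tilde r$ acts on $\ell^\infty$ as a non-negative matrix with row sums at
most $1$. Dominated convergence now gives $\tilde r1=1$.
\end{proof}

We turn to the Sobolev inequality.

\begin{coro}\label{sob}
There is $C>0$ with $\|u\|_\infty^2\leq C\,\CS_1(u)$ for all $u\in\CD(\CS)$
if and only if there is $C'>0$ with $l\leq C'\omega$ and
$\|U\|_\infty^2\leq C'q_*(U)$ for all $U:\FV\to\IR$.
\end{coro}

\begin{proof}
By Theorem \ref{main}(a) we may consider $\CH_1^\FV$ and $\CW_1$ separately.
By \eqref{sub} we have $\|H_1U\|_\infty=\|U\|_\infty$. So on $\CH_1^\FV$ the
inequality is the discrete one, by Theorem \ref{main}(b) and \eqref{comp}. On
$\CW_1$ it follows from $l\leq C'\omega$, because
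$\|w_e\|_\infty^2\leq l(e)\int_0^{l(e)}|w_e'|^2\,dt$. Conversely, the
symmetric tent function $w$ of height $1$ on $e$ has
$\CS_1(w)\leq5\omega(e)/l(e)$, so the inequality forces $l\leq5C\omega$.
\end{proof}

Finally, fix $o\in\FV$. As in \cite[Definition 4.8]{Ha}, we call $\CS$
\emph{recurrent} if the compactly supported functions are dense in
$\widetilde\CD(\CS)=\{u\in W^{1,2}_\loc\mid\CS_0(u)<\infty\}$ with respect to
$u(o)^2+\CS_0(u)$. Recurrence of $q_0=\CQ_0+\CQ$ is defined in the same way,
using $\CD(q_0)$.

\begin{coro}\label{rec}
The map $(w,U)\mapsto w+H_0U$ is an isometry of $\CW_0\oplus\CD(q_0)$ onto
$\widetilde\CD(\CS)$. The form $\CS$ is recurrent if and only if $\CQ_0+\CQ$
is.
\end{coro}

\begin{proof}
Apply Proposition \ref{split} with $\alpha=0$. We have $u(o)=U(o)$, and the
compactly supported elements are dense in $\CW_0$.
\end{proof}

\subsection*{Notes and remarks}
Corollaries \ref{reg} and \ref{sob} are Theorems 3.30 and 3.37 of \cite{Ha}.
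Corollary \ref{rec} is Theorem 4.23 together with Corollary 4.24 there. Once
the decomposition is available, these three deductions are close to the
original ones.

For $\CQ=0$, the equivalence of (i) and (ii) in Corollary \ref{sc} is
\cite[Theorem 3.32]{Ha}. Its proof there quotes two characterizations of
stochastic completeness by bounded solutions, one for strongly local forms
\cite{St} and one for discrete forms \cite{KL}. Neither is needed above,
which is why jumps can be admitted. Comparisons with a discrete form
independent of $\alpha$, as in (iii), go back to Folz \cite{Fo}, who argues
probabilistically, and to Huang \cite{Hu}, who uses the weak Omori--Yau
maximum principle; see also \cite[Section 4.6]{KN}. Here this step is the
second resolvent identity.

\end{document}
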